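# Flashes and rainbows: the exact bound for every $l\ge 500$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lefmann, Rödl and Thomas conjectured in 1992 that every edge-colouring of an ordered complete graph on $l^{k-1}+1$ vertices contains a monochromatic monotone path of length $l$ or a rainbow monotone path of length $k$. For no fixed $l\ge3$ was this known for all $k$. We prove it for all $l\ge 500$ and all $k$. In the same range we prove the stronger conjecture of Girão, Illingworth, Michel, Savery and Scott for walks in arbitrary tournaments. For the remaining values of $l$, we prove the Lefmann–Rödl–Thomas bound up to an absolute constant factor.

## 1. Introduction

Colour the edges of a finite tournament with any number of colours. An *$l$-flash* is a directed walk with $l$ edges, all of the same colour. A *$k$-rainbow* is a directed walk with $k$ edges, all of different colours.

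Let $t(l,k)$ be the largest number of vertices in a coloured tournament with no $l$-flash and no $k$-rainbow. Let $f(l,k)$ be the same maximum over transitive tournaments, where directed walks are just monotone paths. The Erdős–Rado canonical Ramsey theorem [1] shows that $f(l,k)$ is finite.

Order $\{1,\dots,l\}^{k-1}$ lexicographically, and colour each pair $u<v$ by a coordinate $i$ with $u_i<v_i$. This construction of Lefmann, Rödl and Thomas [4] gives
$$t(l,k)\ge f(l,k)\ge l^{k-1}.$$
They conjectured that $f(l,k)=l^{k-1}$ for all $l$ and $k$. Girão, Illingworth, Michel, Savery and Scott [2] conjectured that even $t(l,k)=l^{k-1}$.

**Previous results.**

- Lefmann, Rödl and Thomas [4] proved $f(l,k)=l^{k-1}$ when $l\le2$, when $k\le4$, and when $l\ge(3k)^{2k}$.
- Jiang and Mubayi [3] proved $f(l,k)\le(1+1/\sqrt l)^{k-4}\,l^{k-1}$ for $k\ge4$.
- Girão et al. [2] proved $f(l,k)=l^{k-1}$ for $l\ge k^3(\log k)^{1+o(1)}$. They also proved
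$$t(l,k)\le \min\big\{k(\log k)^{1+o(1)},\ (1+2/\sqrt l)^k\big\}\cdot l^{k-1}.$$

The tournament conjecture was left open in [2] for every $l\ge2$ and $k\ge3$. That paper also asked whether $f(l,k)=o(k)\cdot l^{k-1}$.

**New results.**

**Theorem 1.** *For every $l\ge500$ and every $k\ge1$,*
$$t(l,k)=f(l,k)=l^{k-1}.$$

**Theorem 2.** *There is an absolute constant $C$ such that $f(l,k)\le C\,l^{k-1}$ for all $l$ and $k$.*

Thus both conjectures hold for all but finitely many $l$, with no restriction on $k$. Theorem 2 answers the question from [2], with $O(1)$ in place of $o(k)$. We do not settle the exact value of $f$ for $3\le l\le499$, or of $t$ for $2\le l\le499$. The constant $500$ is not optimised.

**Method.** The natural induction passes to a set containing a $1/l$ fraction of the vertices and no edge of some colour $a$. One finds a rainbow there and extends it by an edge of colour $a$. This fails when the ends of the rainbow have no suitable edge of colour $a$.

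We instead run the induction on *pairs* of sets, and consider rainbows going from one set to the other. Such a rainbow can be extended at either end, so only one of the two sets needs edges of colour $a$. This leads to a bound on the product of the two sizes (Sections 3 and 4). It also lets us reuse a vertex that lacks the needed edges in many subproblems. That reuse makes a linear count lossless and gives the exact result (Section 5).

The height labels used below are the standard ones from Erdős–Szekeres-type arguments. From [2] we take the observation that the end of a longest rainbow has few outgoing colours, and the device of sorting its neighbours by colour and then by labels. The proof of Theorem 1 uses no outside results.

## 2. Bridges

Throughout, $l\ge3$ and $T$ is a coloured tournament with no $l$-flash. A walk is *in* a vertex set $Y$ if all its vertices lie in $Y$. The set $Y$ is *$a$-free* if it spans no edge of colour $a$.

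Let $\lambda_a(v)\in\{0,\dots,l-1\}$ be the length of the longest walk of colour $a$ in $T$ that ends at $v$. This label strictly increases along edges of colour $a$. Its level sets therefore split any vertex set into at most $l$ sets that are $a$-free.

A vertex $v\in Y$ is:

- an *$a$-head in $Y$* if it receives an edge of colour $a$ from $Y$;
- an *$a$-tail in $Y$* if it sends an edge of colour $a$ to $Y$;
- *$a$-internal in $Y$* if it is both.

The non-heads form an $a$-free set, and so do the non-tails. Heads have $\lambda_a\ge1$, and tails have $\lambda_a\le l-2$.

Let $\alpha_a(Y)$ be the largest size of an $a$-free subset of $Y$. Let $\beta_a(Y)$ be the largest size of an $a$-free set of vertices that are $a$-internal in $Y$. The remarks above give
$$\alpha_a(Y)\ge \frac{|Y|}{l},\qquad \beta_a(Y)\ge\frac{|Y|-2\alpha_a(Y)}{l-2}.\tag{1}$$

A *configuration* $(X,W,D)$ consists of two vertex sets $X,W$, which may overlap, and a set $D$ of colours, none of which occurs inside $X$ or inside $W$.

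A *bridge from $X$ to $W$* is a rainbow $y_0\dots y_s$ such that, for some $0\le i<s$,
$$y_0,\dots,y_i\in X\quad\text{and}\quad y_{i+1},\dots,y_s\in W.$$
Its *weight* is the number of its edges whose colour is not in $D$. Only the edge $y_iy_{i+1}$ can have a colour in $D$.

The configuration is *$m$-short* if every bridge from $X$ to $W$, and every bridge from $W$ to $X$, has weight at most $m$. This property is preserved by exchanging $X$ and $W$, and by reversing all edges of $T$. If there is no $(m+1)$-rainbow in $Y$, then $(Y,Y,\varnothing)$ is $m$-short.

**Lemma 3.** *Let $(X,W,D)$ be $m$-short with $m\ge1$, and let $a\notin D$. Let $X'\subseteq X$ and $W'\subseteq W$ be $a$-free. Suppose that all vertices of $X'$ are $a$-heads in $X$, or that all vertices of $W'$ are $a$-tails in $W$. Then in $(X',W',D\cup\{a\})$ every bridge from $X'$ to $W'$ has weight at most $m-1$.*

*Proof.* Such a bridge is also a bridge from $X$ to $W$. If it uses colour $a$, its weight in the old configuration is one larger than in the new one. If it does not, we can prepend an edge of colour $a$ inside $X$ or append one inside $W$. Again we obtain a bridge of the old configuration whose weight is one larger. ∎

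Applying the lemma in both directions, we see that $(X',W',D\cup\{a\})$ is $(m-1)$-short in each of the following cases.

- **(H)** $X'$ consists of $a$-heads in $X$, and $W'$ consists of $a$-heads in $W$.
- **(T)** $X'$ consists of $a$-tails in $X$, and $W'$ consists of $a$-tails in $W$.
- **(I)** $X'$ consists of vertices $a$-internal in $X$, or $W'$ consists of vertices $a$-internal in $W$. The other set may be any $a$-free subset.

In Sections 3–5 we assume $l\ge500$, and we prove the following statement by induction on $m$.

> $(P_m)$ Every vertex set containing no $(m+1)$-rainbow has at most $l^m$ vertices.

## 3. A colour with many internal vertices

**Lemma 4.** *Let $m\ge1$, and assume $(P_j)$ for all $j<m$. Let $(X,W,D)$ be $m$-short, with $|X|>3l^{m-1}$ and $|W|\ge l^m/2$. Then, for some colour $a$, at least $|W|/10$ vertices are $a$-internal in $W$.*

Such a colour occurs inside $W$, so it is not in $D$.

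*Proof.* The vertices of $X$ at which no $m$-rainbow in $X$ ends form a set containing no $m$-rainbow. By $(P_{m-1})$ there are at most $l^{m-1}$ of them. The same holds for the vertices at which no $m$-rainbow in $X$ starts. More than $l^{m-1}$ vertices remain. Hence there is an $m$-rainbow $v_0\dots v_m$ in $X$ such that each $v_p$ is both the end of an $m$-rainbow in $X$ and the start of one. Let $a_j$ be the colour of $v_{j-1}v_j$.

**The case $m=1$.** Take an edge $yv_0$ inside $X$, of colour $b$. Let $u\in W$ be an out-neighbour of $v_0$, and let $c$ be the colour of $v_0u$. Suppose an edge $uu'$ inside $W$ has a colour other than $b$. Then there is a bridge of weight $2$: take $v_0uu'$ if $c=b$, take $yv_0uu'$ if $c\in D$, and take $yv_0u$ otherwise. This is impossible.

So the out-neighbours of $v_0$ in $W$ span a monochromatic tournament. By symmetry, so do its in-neighbours in $W$. One of these tournaments has at least $(|W|-1)/2$ vertices, and all but at most two of them are internal in its colour. Since $(|W|-5)/2\ge|W|/10$, we are done.

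**The case $m\ge2$.** Suppose the conclusion fails. For $u\in W$, put
$$I(u)=\{j\in[1,m]: u\text{ is $a_j$-internal in }W\},$$
where intervals are intervals of integers. Then
$$\sum_{u\in W}|I(u)|\le \frac{m|W|}{10}.\tag{2}$$

Consider all pairs $(p,u)$ with $1\le p\le m-1$ and $u\in W\setminus\{v_p\}$. Assign to each a nonempty interval $J(p,u)$, as follows.

- If the edge is directed from $v_p$ to $u$, call the pair *forward*. Put $J(p,u)=[j,p]$ if the edge has colour $a_j$ with $j\le p$. Otherwise put $J(p,u)=[1,p]$.
- If the edge is directed from $u$ to $v_p$, call the pair *backward*. Put $J(p,u)=[p+1,j]$ if the edge has colour $a_j$ with $j>p$. Otherwise put $J(p,u)=[p+1,m]$.

Call $(p,u)$ *heavy* if at least half of $J(p,u)$ lies in $I(u)$, and *light* otherwise. We count the two kinds separately.

*Heavy pairs.* This is the usual "rising sun" covering argument. Fix $u$. Select the interval $J(p,u)$ for the largest $p$ such that $(p,u)$ is forward and heavy. Repeat with the largest such $p$ to the left of the selected interval, and continue in this way.

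The selected intervals are disjoint and cover all such $p$. Their total length is at most $2|I(u)|$. Backward pairs are symmetric. By (2), there are at most $\frac25m|W|$ heavy pairs.

*Light pairs.* Fix $p$ and $J=[j,p]$, and put $s=|J|$. Let $U$ be a set of vertices $u$ for which $(p,u)$ is forward and $J(p,u)=J$. Suppose that $U$ is $a_i$-free for every $i\in J$. We claim that
$$|U|\le l^{m-s}\ \text{ if } j>1,\qquad |U|\le(m+1)\,l^{m-s}\ \text{ if } j=1.\tag{3}$$

Divide $U$ into groups according to the colour of $v_pu$, with all colours of $D$ forming a single group. If $j>1$, there is only one group. In any case there are at most $m+1$ groups. Indeed, fix an $m$-rainbow in $X$ ending at $v_p$. If the colour of $v_pu$ is neither in $D$ nor on this rainbow, we get a bridge of weight $m+1$.

It remains to show that each group has at most $l^{m-s}$ vertices.

- In the group of colour $a_j$, any rainbow starting at $u$ can be preceded by $v_j\dots v_pu$. The result is a bridge, and the prefix has weight $s$. So the group contains no $(m-s+1)$-rainbow, and $(P_{m-s})$ applies.
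- For the group of $D$ we have $j=1$. The same argument works with the prefix $v_0\dots v_pu$, which has weight $p=s$.
- For a group of any other colour $c$, we have $j=1$, and the prefix $v_0\dots v_pu$ has weight $s+1\le m$. By $(P_{m-s-1})$, each $c$-free subset of the group has at most $l^{m-s-1}$ vertices. The group is a union of at most $l$ such subsets.

This proves (3).

Now take a light forward pair $(p,u)$ with interval $J$. For each $i\in J$, record whether $u$ is, for colour $a_i$ in $W$, a non-head, a head that is not a tail, or internal. In the last case also record $\lambda_{a_i}(u)$.

The last case occurs at most $(s-1)/2$ times, so there are at most $3^sl^{(s-1)/2}$ records. The vertices with a given record form a set that is $a_i$-free for all $i\in J$, so (3) applies to them.

For each length $s$ there are at most $m-1$ choices of $p$, and at most one of them has $j=1$. Since $(m-2)+(m+1)<2m$, the number of light forward pairs is at most
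$$2m\sum_{s\ge1}3^sl^{(s-1)/2}\,l^{m-s}=\frac{6m\,l^{m-1}}{1-3/\sqrt l}\le7m\,l^{m-1}.$$
By symmetry, the same bound holds for light backward pairs.

Adding the counts gives
$$(m-1)(|W|-1)\le\tfrac25m|W|+14m\,l^{m-1}.$$
As $m-1\ge m/2$, this implies $|W|\le140\,l^{m-1}+5<l^m/2$, a contradiction. ∎

## 4. A product inequality

Put $\delta=3/l\le0.006$. Given an $m$-short configuration $(X,W,D)$, write
$$x=|X|/l^m,\qquad w=|W|/l^m.$$
If $m\ge1$ and a colour $a\notin D$ has been chosen, also write
$$x^+=\frac{\alpha_a(X)}{l^{m-1}},\quad x^-=\frac{\beta_a(X)}{l^{m-1}},\quad w^+=\frac{\alpha_a(W)}{l^{m-1}},\quad w^-=\frac{\beta_a(W)}{l^{m-1}}.$$
By (I), there are $(m-1)$-short configurations with normalised sizes $(x^+,w^-)$ and $(x^-,w^+)$. By (1),
$$x^+\ge x,\qquad x^-\ge\frac{lx-2x^+}{l-2}=x-\kappa(x^+-x),\qquad\text{where }\kappa=\frac2{l-2}.\tag{4}$$
The same inequalities hold for $w$. If $a$ is given by Lemma 4, then splitting the internal vertices by $\lambda_a$ also gives $w^-\ge w/10$.

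**Lemma 5.** *Let $m\ge0$, and assume $(P_j)$ for all $j<m$. If $(X,W,D)$ is $m$-short and $x,w>\delta$, then*
$$(x-\delta)(w-\delta)\le4.$$

*Proof.* We use induction on $m$.

Let $m=0$, and fix $z\in W$. If $z\in X$, then $X=\{z\}$, because an edge between $z$ and another vertex of $X$ would be a bridge of weight $1$.

Suppose instead that $z\notin X$. Let $y\in X$ be an in-neighbour of $z$. If there were an edge $y'y$ inside $X$, then one of $y'yz$ and $yz$ would be a bridge of positive weight. So $y$ is a source of $T[X]$. Similarly, an out-neighbour of $z$ in $X$ is a sink of $T[X]$. In both cases $|X|\le2$. By symmetry $|W|\le2$, which proves the base case.

Now let $m\ge1$, and suppose the product exceeds $4$. We may assume $w\ge x$, so $w>2$. Since $x>\delta$, Lemma 4 applies. Let $a$ be the colour it gives. Define $\sigma,\tau\ge0$ by
$$x^+-\delta=(1+\sigma)(x-\delta),\qquad w^+-\delta=(1+\tau)(w-\delta).$$
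By (4),
$$x^--\delta\ge(1-\kappa\sigma)(x-\delta),\qquad w^--\delta\ge(1-\kappa\tau)(w-\delta).$$
Since $w\ge100\delta$, we also have
$$w^--\delta\ge w/10-\delta\ge(w-\delta)/11.$$

Note that $(1+q)(1-\kappa q)\ge1$ for $0\le q\le10$, because $11\kappa\le1$. Choose an $(m-1)$-short configuration as follows.

- If $\sigma\ge10$, take $(x^+,w^-)$. The product is multiplied by at least $(1+\sigma)/11\ge1$.
- If $\tau\le\sigma<10$, take $(x^+,w^-)$. The product is multiplied by at least $(1+\tau)(1-\kappa\tau)\ge1$.
- If $\sigma<10$ and $\sigma<\tau$, take $(x^-,w^+)$. The product is multiplied by at least $(1-\kappa\sigma)(1+\sigma)\ge1$.

In each case both new normalised sizes exceed $\delta$, and the new product exceeds $4$. This contradicts the induction hypothesis. ∎

**Corollary 6.** *Let $m\ge1$, and assume $(P_j)$ for all $j<m$. If $(X,W,D)$ is $m$-short and $|X|,|W|\ge l^m/2$, then some colour $a\notin D$ satisfies*
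$$\alpha_a(X)+\alpha_a(W)\le50\,l^{m-1}.$$

*Proof.* Take $a$ from Lemma 4, so that $w^-\ge0.05$. We apply Lemma 5, at level $m-1$, three times.

Applied to $(x^+,w^-)$, it gives $x^+\le\delta+4/0.044<91$. By (4), $x^-\ge\frac12-\frac{182}{500}=0.136$.

Applied to $(x^-,w^+)$, it now gives $w^+\le\delta+4/0.13<31$. By (4), $w^-\ge\frac12-\frac{62}{500}=0.376$.

Applied to $(x^+,w^-)$ again, it gives $x^+\le\delta+4/0.37<11$. Hence $x^++w^+<42$. ∎

## 5. The exact bound

Define
$$\psi(X,W)=|X\cap W|+\frac{|X\triangle W|}{100}.$$
A vertex contributes $1$ if it lies in both sets, and $1/100$ if it lies in exactly one.

**Lemma 7.** *Let $(X,W,D)$ be $m$-short with $m\ge1$, and let $a\notin D$. There are $a$-free sets $X_i\subseteq X$ and $W_i\subseteq W$, for $0\le i\le l-1$, such that each $(X_i,W_i,D\cup\{a\})$ is $(m-1)$-short and*
$$\sum_{i=0}^{l-1}\psi(X_i,W_i)\ge\psi(X,W).$$

*Proof.* Write $\lambda=\lambda_a$. Let $Y$ stand for either $X$ or $W$. The words head, tail and internal refer to colour $a$ in $Y$.

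Let $Y^{(i)}$ consist of the following vertices of $Y$:

- all vertices with $\lambda=i$;
- all non-heads with $\lambda>i$;
- all non-tails with $\lambda<i$.

This set is $a$-free. Indeed, if $uv$ were an edge of colour $a$ inside it, then $u$ would be a tail and $v$ a head. This would give $\lambda(u)\ge i\ge\lambda(v)$, which is impossible.

Call the first $100$ indices *low* and the last $100$ indices *high*. Split the other indices into two sets $M_X$ and $M_W$, each of size at least $100$. Define $X_i$ and $W_i$ by this table.

| index $i$ | $X_i$ | $W_i$ |
|---|---|---|
| low | tails belonging to $X^{(i)}$ | tails belonging to $W^{(i)}$ |
| high | heads belonging to $X^{(i)}$ | heads belonging to $W^{(i)}$ |
| in $M_X$ | all of $X^{(i)}$ | internal vertices belonging to $W^{(i)}$ |
| in $M_W$ | internal vertices belonging to $X^{(i)}$ | all of $W^{(i)}$ |

By (T), (H) and (I), all these configurations are $(m-1)$-short.

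We claim that *every $v\in Y$ lies in $Y_{\lambda(v)}$, or lies in at least $100$ of the sets $Y_i$.* There are four cases.

- If $v$ is internal, it lies in $Y_{\lambda(v)}$.
- If $v$ is a tail but not a head, it lies in $Y_i$ for every low $i\le\lambda(v)$. These indices include either $\lambda(v)$ or all $100$ low indices.
- If $v$ is a head but not a tail, the same argument applies to the high indices $i\ge\lambda(v)$.
- If $v$ is neither, it lies in $Y_i$ for every $i\in M_Y$.

Now compare the contributions of a vertex $v$ to the two sides of the inequality. If $v$ lies in at least $100$ of the $X_i$, or in at least $100$ of the $W_i$, it contributes at least $1$ to the left side, which is enough.

Otherwise, by the claim, $v$ lies in $X_{\lambda(v)}$ if it lies in $X$, and in $W_{\lambda(v)}$ if it lies in $W$. So it contributes as much to the single term $i=\lambda(v)$ as it does to $\psi(X,W)$. ∎

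**Proposition 8.** *For every $m\ge0$, each $m$-short configuration with $|X\cap W|\ge l^m/2$ satisfies $\psi(X,W)\le l^m$. Moreover, $(P_m)$ holds.*

*Proof.* The first assertion implies $(P_m)$. Indeed, if $Y$ contains no $(m+1)$-rainbow and $|Y|\ge l^m/2$, apply it to $(Y,Y,\varnothing)$. We prove the first assertion by induction on $m$.

For $m=0$, take $z\in X\cap W$. As in the proof of Lemma 5, $X=W=\{z\}$. So $\psi(X,W)=1$.

Let $m\ge1$. By induction, $(P_j)$ holds for all $j<m$. Choose $a$ by Corollary 6, and take the sets $X_i,W_i$ from Lemma 7.

If $|X_i\cap W_i|\ge l^{m-1}/2$, then $\psi(X_i,W_i)\le l^{m-1}$ by induction. Otherwise, since $X_i$ and $W_i$ are $a$-free,
$$\psi(X_i,W_i)\le\frac{l^{m-1}}2+\frac{\alpha_a(X)+\alpha_a(W)}{100}\le l^{m-1}.$$
Summing over the $l$ indices gives $\psi(X,W)\le l^m$. ∎

*Proof of Theorem 1.* If $T$ has no $l$-flash and no $k$-rainbow, then by $(P_{k-1})$ it has at most $l^{k-1}$ vertices. The construction in Section 1 gives the matching lower bound. ∎

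## 6. A constant factor for every $l$

We now prove Theorem 2. The cases $l\le2$ are in [4], and Theorem 1 covers $l\ge500$. It therefore suffices to show that, for each fixed $l\ge3$, the ratios
$$\rho_j=f(l,j+1)/l^j$$
are bounded.

Choose any $K$ with $\rho_K\ge\rho_j$ for all $j\le K$, and put $\rho=\rho_K$. It suffices to bound every such $\rho$ in terms of $l$. We may assume $\rho\ge10$.

Let $T$ be a transitive tournament on $\rho l^K$ vertices with no $l$-flash and no $(K+1)$-rainbow. By the choice of $K$, for $0\le j\le K$,
$$\text{a set containing no $(j+1)$-rainbow has at most }\rho l^j\text{ vertices.}\tag{5}$$

For an $m$-short configuration with $m\le K$, we now write $x=|X|/(\rho l^m)$ and $w=|W|/(\rho l^m)$. Call it *large* if every vertex of $X$ precedes every vertex of $W$, and
$$x,w>\tfrac25,\qquad\big(x-\tfrac25\big)\big(w-\tfrac25\big)\ge\tfrac1{400}.$$
Splitting $T$ into its first and second halves, with $D=\varnothing$, gives a large $K$-short configuration, since then $x,w\ge9/20$.

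**Lemma 9.** *In a large $m$-short configuration with $m\ge1$, the set $X$ contains no $(m+1)^2$-rainbow.*

*Proof.* We have $|W|>\frac25\rho l^m>\rho l^{m-1}$, so $W$ contains an $m$-rainbow $Q$. An $(m+1)^2$-rainbow in $X$ splits into $m+1$ consecutive rainbows of length $m+1$. One of them, say $R$, shares no colour with $Q$.

Let $e$ be the edge from the end of $R$ to the start of $Q$. If the colour of $e$ is not on $R$, then $R$ followed by $e$ is a bridge of weight at least $m+1$. Otherwise this colour is neither in $D$ nor on $Q$, and $e$ followed by $Q$ is a bridge of weight $m+1$. Both are impossible. ∎

**Lemma 10.** *There is $m_0=m_0(l)\ge1$ such that, if $m>m_0$ and there is a large $m$-short configuration, then there is a large $(m-1)$-short configuration.*

*Proof.* Let $(X,W,D)$ be large and $m$-short, with $m$ sufficiently large in terms of $l$. One of $x,w$ is at least $9/20$. Reversing all edges and exchanging the two sets if necessary, assume $w\ge9/20$. Put $r=(m+1)^2$ and $N=\lfloor\sqrt m\rfloor$.

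*Step 1: a vertex at which many rainbows end.* We first show that every $Y\subseteq X$ with $|Y|\ge2r$ contains, for some colour $b$, a $b$-free set of at least $|Y|/(2r^2l)$ vertices that are $b$-heads in $Y$.

Classify the vertices of $Y$ by the length of the longest rainbow in $Y$ ending at them. By Lemma 9, some class $Y'$, with length $j<r$, has at least $|Y|/r\ge2$ vertices. Let $y$ be its first vertex, and fix a $j$-rainbow in $Y$ ending at $y$. Every edge from $y$ to $Y'$ has a colour on this rainbow. So one colour $b$ occurs on at least $|Y|/(2r^2)$ of these edges. Split their endpoints by $\lambda_b$ and take the largest part.

Let $X_0$ be the set of vertices at which an $m$-rainbow in $X$ ends. By (5),
$$|X_0|\ge\big(\tfrac25-\tfrac13\big)\rho l^m\ge l^m/15.$$
For large $m$ we have $l^m/15\ge2r(2r^2l)^N$. So we may apply the previous statement $N$ times. We obtain nonempty sets $X_0\supseteq X_1\supseteq\dots\supseteq X_N$ and colours $b_1,\dots,b_N$, where $X_i$ is $b_i$-free and consists of $b_i$-heads in $X_{i-1}$.

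Since $b_i$ occurs inside $X_{i-1}$, these colours are distinct and are not in $D$. Put $B=\{b_1,\dots,b_N\}$ and fix $z\in X_N$.

Every subset $S\subseteq B$ is the colour set of a rainbow in $X$ ending at $z$. To build it, go backwards from $z$, taking the colours of $S$ in decreasing order of index. When colour $b_i$ is due, the current vertex lies in $X_i$, so it receives an edge of colour $b_i$ from $X_{i-1}$.

*Step 2: subsets of $W$ avoiding $B$ are small.* Let $U\subseteq W$ be $b$-free for all $b\in B$. We claim that
$$|U|\le(m+1)\rho l^{m-N}.\tag{6}$$

For $u\in U$, let $c$ be the colour of $zu$. Take a rainbow in $X$ with colour set $B\setminus\{c\}$ ending at $z$, and follow it by $zu$.

If $c\in B\cup D$, this bridge has weight $N$, and it can be followed by any rainbow in $U$ starting at $u$. By (5), there are at most $\rho l^{m-N}$ such vertices $u$ in total.

Since $z\in X_0$, at most $m$ colours outside $D$ occur on edges from $z$ to $W$. For each such colour $c\notin B$, the bridge above has weight $N+1\le m$. Split the corresponding vertices into at most $l$ sets that are $c$-free. By (5), each has size at most $\rho l^{m-N-1}$. This proves (6).

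*Step 3: choosing a colour.* Let $u$ be uniformly random in $W$. For $b\in B$, let $\mu_b\in\{0,\dots,l-1\}$ be the length of the longest walk of colour $b$ in $W$ starting at $u$. The level sets of $\mu_b$ are $b$-free, and $\mu_b=0$ exactly when $u$ is not a $b$-tail in $W$.

Suppose $\Pr(\mu_b=0)\ge\frac{10}{9l}$ for every $b\in B$. By compactness, each $\mu_b$ then has entropy at most $\ln l-\gamma$, for some $\gamma=\gamma(l)>0$. By subadditivity, the vector $(\mu_b)_{b\in B}$ has entropy at most $N(\ln l-\gamma)$. So it takes some value with probability at least $l^{-N}e^{\gamma N}$.

Applying (6) to the corresponding set gives $\frac25e^{\gamma N}\le m+1$, which is false for large $m$. Hence there is $a\in B$ such that at most $\frac{10}{9l}|W|$ vertices of $W$ are not $a$-tails in $W$.

*Step 4: the reduction.* Normalise sizes by $\rho l^{m-1}$. Let $x^+$ be the maximum of $x$ and the normalised number of vertices of $X$ that are not $a$-heads in $X$. Let $w^+$ be the maximum of $w$ and the normalised number of vertices of $W$ that are not $a$-tails in $W$. There are $a$-free sets $X^+\subseteq X$ and $W^+\subseteq W$ of normalised sizes at least $x^+$ and $w^+$.

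The heads occupy at most $l-1$ level sets of $\lambda_a$. So there is an $a$-free set $X^-$ of $a$-heads in $X$ whose normalised size is at least
$$\frac{lx-x^+}{l-1}\ge x-\frac{x^+-x}2.$$
Likewise there is an $a$-free set $W^-$ of $a$-tails in $W$ of normalised size at least $w-(w^+-w)/2$.

There are no bridges from $W$ to $X$. By Lemma 3, both $(X^+,W^-,D\cup\{a\})$ and $(X^-,W^+,D\cup\{a\})$ are therefore $(m-1)$-short. Put
$$\sigma=\frac{x^+-x}{x-2/5},\qquad\tau=\frac{w^+-w}{w-2/5}.$$
Step 3 gives $w^+-w\le w/9$. Since $w\ge9/20$, it follows that $\tau\le1$.

If $\tau\le\sigma$, take the first configuration. It multiplies $(x-\frac25)(w-\frac25)$ by at least $(1+\tau)(1-\tau/2)\ge1$. If $\sigma<\tau$, take the second. It multiplies the product by at least $(1-\sigma/2)(1+\sigma)\ge1$. In either case both factors stay positive, so the new configuration is large. ∎

*Proof of Theorem 2.* If $K\le m_0$, then $\rho\le\max_{j\le m_0}\rho_j$. Otherwise, repeated use of Lemma 10 gives a large $m_0$-short configuration $(X,W,D)$. By Lemma 9,
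$$\tfrac25\rho\,l^{m_0}<|X|\le f\big(l,(m_0+1)^2\big).$$
In both cases $\rho$ is bounded in terms of $l$ alone. Taking the maximum of these bounds over $3\le l\le499$ gives the absolute constant $C$. ∎
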